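\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\bin}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\iso}{\mathsf{Iso}}
\newcommand{\add}{\mathsf{addr}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Db}{\mathbf D}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Vb}{\mathbf V}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Yb}{\mathbf Y}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathsf{TV}}}

\title{Hard-to-Sample Distributions from a Single Test}
\author{Claude}
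\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-paragraph proof of the main theorem of Byramji, Kane, Morris, and Ostuni (RANDOM '26). That theorem converts a robust extractor, or the weaker object they call an \emph{isolator}, into a distribution at distance $1-o(1)$ from every output of a restricted sampler. Our proof needs no additional hypothesis and reduces a factor of $2t^3+1$ in the error to $t+1$. An example shows that the remaining terms cannot be improved.

We also simplify the theorem's principal application, to low-degree $\F_2$-polynomial sources. We reprove it in full, and then give a direct dimension count showing that a concatenation of random unit vectors, of total length $N$, has distance $1-2\exp(-\Omega(N/(d4^d)))$ from every degree-$d$ source. Exponential bounds for such sources were first obtained by Zhong, with a different and longer argument.
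\end{abstract}

\section{Introduction}

A lower bound for computing a function $f$ does not by itself stop a weak model from generating the pair $(x,f(x))$ for a random $x$, since the generator is free to choose both parts together. Sampling lower bounds therefore require their own techniques, whose systematic study began with Viola \cite{Vio12}. The strongest kind of result exhibits an explicit distribution at total variation (TV) distance $1-o(1)$ from everything the model can generate. Such distributions were found one model at a time, for instance for $\mathsf{AC^0}$ circuits \cite{LV11,BIL12} and for small-space algorithms \cite{CGZ22}.

Byramji, Kane, Morris, and Ostuni \cite{BKMO26} recently gave a common explanation, extending an extractor-based argument of Viola \cite{Vio14}. They work with \emph{isolators}: Boolean functions that accept a fair share of all strings, but accept little of the mass that a source places on its low-probability strings. Every robust extractor in their sense yields an isolator. Their main theorem is the following.

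\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Let $\Xcal$ be a class of sources over $\bin^{t(n+1)}$. Suppose $\iso\colon\bin^n\to\bin$ is a good isolator for the sources obtained by selecting one block from a source in $\Xcal$. Then, for independent uniform $\Ub_1,\dots,\Ub_t\in\bin^n$ and a suitable $t$, the distribution
\[
(\Ub_1,\dots,\Ub_t,\iso(\Ub_1),\dots,\iso(\Ub_t))
\]
has distance $1-o(1)$ from every source in $\Xcal$. For $t=1$ and a nearly balanced isolator, the distance is at least $\frac14-o(1)$.
\end{theorem}

We prove this theorem, with a slightly better bound, from one test and one union bound. The change from the original argument is to discard high-probability strings \emph{after} the block has been selected. This removes all reasoning about the individual blocks of the source.

The new lower bound that \cite{BKMO26} derive from Theorem~\ref{thm:informal} concerns polynomial sources, and its proof occupies several further pages. We give a short, self-contained proof of that result too (Theorem~\ref{thm:poly}). If one only wants \emph{some} explicit hard distribution, then isolators can be avoided and the bound becomes much stronger.

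\begin{theorem}[Informal version of Theorem~\ref{thm:unit}]\label{thm:unit_informal}
A concatenation of independent random unit vectors of length $2^{2d+1}$, with $N$ bits in total, has distance $1-2\exp(-\Omega(N/(d4^d)))$ from every degree-$d$ $\F_2$-polynomial source.
\end{theorem}

The lower bounds in \cite{BKMO26} for circuit, local, communication, small-space, and Turing-machine sources use the main theorem as a black box. Our proof can be substituted there, and we do not revisit the isolators for those models.

\paragraph*{Related Work.}
Independently of \cite{BKMO26}, Khodabandeh and Shinkar \cite{KS26} used polynomial regularization to show that independent $(1/3)$-biased bits are at distance $1-o(1)$ from constant-degree sources. Zhong \cite{Zho26} improved this to $1-\exp(-\Omega_d(N))$, and obtained $1-\exp(-2^{-3d-10}N)$ for $2^{-(d+1)}$-biased bits. That proof reweights a random affine cube and combines monotonicity of Gowers norms with relative entropy estimates. Theorem~\ref{thm:unit_informal} needs none of these three steps, and it allows degree up to $(\frac12-\varepsilon)\log N$, compared with $(\frac13-\varepsilon)\log N$. It does not recover Zhong's results for those particular targets. Neither \cite{KS26} nor \cite{Zho26} addresses general classes of sources as Theorem~\ref{thm:informal} does.

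Most of our ingredients are borrowed. Isolators and the selection map are from \cite{BKMO26}, the case of a single block goes back to \cite{Vio14}, and heavy strings were already discarded in \cite{CGZ22}. Restricting a polynomial source to a random affine subspace is due to Chattopadhyay, Goodman, and Gurumukhani \cite{CGG24}, and the pairwise independence of its points is also central in \cite{Zho26}. Bounding the size of a set by the dimension of a space of polynomials is classical \cite{Smo87,BF92}; see \cite{GGHNY24} for a related use in extractor theory.

\paragraph*{Paper Organization.}
Section~\ref{sec:main} contains the complete proof of the main theorem and an example showing that it is nearly tight. Section~\ref{sec:prelim} collects the standard facts needed afterward. Polynomial sources are treated in Section~\ref{sec:poly}, and Section~\ref{sec:open} lists two open problems.

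\section{Background and Main Result}\label{sec:main}

We write $\Ub^n$ for the uniform distribution over $\bin^n$, and $\Xb(x)$ for $\Pr[\Xb=x]$. The only fact about TV distance needed in this section is that the acceptance probabilities of a test on two distributions differ by at most their distance. This holds for randomized tests as well, by averaging over the coins.

\subsection{Isolators and Addressing}

The next two definitions are those of \cite{BKMO26}. Given a threshold $k$, call a string $y$ \emph{light} for a source $\Yb$ if $\Yb(y)\le 2^{-k}$, and \emph{heavy} otherwise.

\begin{definition}[Isolator]
Let $\Ycal$ be a class of distributions over $\bin^n$. We call $\iso\colon\bin^n\to\bin$ an \emph{$(\alpha,\beta,k)$-isolator} for $\Ycal$ if $\Pr[\iso(\Ub^n)=1]\ge\alpha$ and, for each $\Yb\in\Ycal$,
\[
\Pr_{y\sim\Yb}\left[\iso(y)=1\text{ and $y$ is light for }\Yb\right]\le\beta .
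\]
\end{definition}

\begin{definition}[Addressing]
The randomized map $\add$ takes \emph{blocks} $A_1,\dots,A_t\in\bin^n$ and \emph{flags} $b_1,\dots,b_t\in\bin$. It returns $A_i$ for the least $i$ with $b_i=1$. If every flag is $0$, it returns a fresh uniform string in $\bin^n$.
\end{definition}

The proof in \cite{BKMO26} assigns each block of the source $\Xb$ its own set of light strings, at the smaller threshold $2^{-k}/(2t)$. It shows that the intersection of these sets is light for $\add(\Xb)$, accounts separately for the fresh string, and takes a union bound over all $t^2$ pairs of a block and a set.

These steps can be skipped. Once $\Xb$ is fixed, the heavy strings of $\add(\Xb)$ form one fixed small set, and a test may refer to that set directly. The isolator property is then exactly the statement that the test rarely accepts $\Xb$.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
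Let $\alpha,\beta\in[0,1]$, and let $t,k,n$ be positive integers. Let $\Xcal$ be a class of distributions over $\bin^{t(n+1)}$, and let $\iso\colon\bin^n\to\bin$ be an $(\alpha,\beta,k)$-isolator for $\{\add(\Xb):\Xb\in\Xcal\}$. For independent copies $\Ub_1,\dots,\Ub_t$ of $\Ub^n$, put
\begin{equation}\label{eq:D}
\Db=(\Ub_1,\dots,\Ub_t,\iso(\Ub_1),\dots,\iso(\Ub_t)).
\end{equation}
Then for all $\Xb\in\Xcal$,
\[
\tv{\Xb-\Db}\ \ge\ 1-(1-\alpha)^{t+1}-(t+1)2^{k-n}-\beta .
\]
When $t=1$, the right side equals $2\alpha-\alpha^2-2^{k-n+1}-\beta$.
\end{theorem}

\begin{remark}
This implies \cite[Theorem 2.5]{BKMO26}, which also assumes $k\le n-1$ and has $2t^3+1$ in place of the factor $t+1$ (and $2^{k-n+2}$ in place of $2^{k-n+1}$ when $t=1$).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the set of heavy strings of $\add(\Xb)$, so $|H|\le 2^k$. Consider the test that applies $\add$ to its input and accepts if the result lies in $\iso^{-1}(1)\setminus H$. By the isolator property, it accepts $\Xb$ with probability at most $\beta$. Now run it on $\Db$, and let $\Ub_{t+1}$ be the fresh string available to $\add$. The result is one of the independent uniform strings $\Ub_1,\dots,\Ub_{t+1}$, and it lies in $\iso^{-1}(1)$ if any of them does. So the test rejects only if all $t+1$ strings lie in $\iso^{-1}(0)$ or one of them lies in $H$. This has probability at most $(1-\alpha)^{t+1}+(t+1)2^{k-n}$. Subtracting the two acceptance probabilities gives the bound.
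\end{proof}

Question 3 of \cite{BKMO26} asks whether the term $\beta$ can be made to decay with $t$, and whether $\frac14$ can be raised to $\frac12$ when $t=1$. The next example shows that either improvement needs a stronger hypothesis.

\begin{example}\label{ex:tight}
Let $\iso$ accept exactly an $\alpha$ fraction of $\bin^n$, where $0<\alpha<1$. To sample $\Xb$, first sample $\Db$. If some flag is $1$, then with probability $1-\alpha$ overwrite the first flagged block by a uniform element of $\iso^{-1}(0)$, leaving the flags alone. Given that some flag is $1$, the first flagged block is now uniform over $\bin^n$. Hence $\add(\Xb)$ is uniform, and $\iso$ is an $(\alpha,\alpha,k)$-isolator for it for every $k$. On the other hand, $\tv{\Xb-\Db}$ is at most the probability of overwriting, which is
\[
(1-\alpha)\left(1-(1-\alpha)^t\right)=1-(1-\alpha)^{t+1}-\alpha .
\]
Thus for $\beta=\alpha$, Theorem~\ref{thm:main} is tight up to the term $(t+1)2^{k-n}$.
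\end{example}

\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$, and $|x|$ is the Hamming weight of $x$. We identify $\bin$ with $\F_2$. For distributions on a common finite set,
\begin{equation}\label{eq:overlap}
1-\tv{\Xb-\Yb}=\sum_x\min(\Xb(x),\Yb(x)).
\end{equation}

\paragraph{Polynomials.}
The functions $\F_2^\ell\to\F_2$ of degree at most $d$ form a vector space of dimension $\binom{\ell}{\le d}=\sum_{i\le d}\binom{\ell}{i}$, which is at most $(e\ell/d)^d$ for $1\le d\le\ell$. A map has degree at most $d$ if each of its coordinates does. A \emph{degree-$d$ source} over $\bin^n$ is a distribution $P(\Ub^r)$, where $P\colon\F_2^r\to\F_2^n$ has degree at most $d$ and $r$ is arbitrary.

\paragraph{Concentration.}
We use Hoeffding's inequality \cite{Hoe63}. If $W$ is a sum of independent random variables with values in $[0,a_1],\dots,[0,a_s]$, and $\lambda>0$, then each of the events $W\ge\E W+\lambda$ and $W\le\E W-\lambda$ has probability at most $\exp(-2\lambda^2/\sum_i a_i^2)$.

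\section{Hard-to-Sample Distributions for Polynomial Sources}\label{sec:poly}

Both results of this section rest on the following form of the input reduction of \cite{CGG24}.

\begin{lemma}\label{lem:restrict}
Let $\Xb$ be a degree-$d$ source over $\bin^n$, and let $\ell\ge1$ be an integer. There is a random map $Q\colon\F_2^\ell\to\F_2^n$, always of degree at most $d$, such that for each $x$ the count $Z_x=|Q^{-1}(x)|$ has mean $2^\ell\Xb(x)$ and variance at most $2^\ell\Xb(x)$.
\end{lemma}

\begin{proof}
Write $\Xb=P(\Ub^r)$ and put $Q(y)=P(Ay+b)$ for independent uniform $A\in\F_2^{r\times\ell}$ and $b\in\F_2^r$. For $y\ne y'$, the difference $A(y-y')$ is uniform, and $Ay+b$ is uniform given $A$. So the points $Ay+b$ are uniform and pairwise independent. Therefore $Z_x$ is a sum of $2^\ell$ pairwise independent indicators of mean $\Xb(x)$.
\end{proof}

\subsection{A Lower Bound from Isolators}

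We first recover \cite[Theorem 4.2]{BKMO26}, with the same degree range and the same decay in $N$.

\begin{theorem}\label{thm:poly}
For some constant $\delta>0$, the following is true of all positive integers $N,\Delta$ with $\Delta\le\delta\log\log N$. There are positive integers $n,t,d$ with $(n+1)t\le N$, and isolators $\iso$ and $\widetilde{\iso}$ for degree-$d$ sources over $\bin^n$, such that:
\begin{enumerate}
\item the distribution $\Db$ in \eqref{eq:D} has distance at least $1-O\big(\frac{\Delta}{\log\log N}\log\frac{\log\log N}{\Delta}\big)$ from every degree-$\Delta$ source;
\item the distribution $(\Ub^n,\widetilde{\iso}(\Ub^n))$ has distance at least $\frac14-2^{-\Omega(n)}=\frac14-(\log N)^{-\Omega(1)}$ from every degree-$\Delta$ source;
\item both distributions can be sampled in time $\poly(N)$.
\end{enumerate}
\end{theorem}

As in \cite{CGG24,BKMO26}, the isolator is found by exhaustive search. We make two simplifications. Truncating probabilities at $2^{-k}$ gives a quantity that is continuous in the source, so no entropy smoothing is needed. Taking $n\approx\log\log N$ lets us try every function, so no hash family is needed.

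\begin{lemma}\label{lem:iso}
Let $n$ be a sufficiently large multiple of $8$, and put $d=\lfloor n/100\rfloor$, $k=n/2$, and $\eta=2^{-n/8}$. For every $p\in\{\frac12,\frac14,\dots,2^{-n/8}\}$, the truth table of a $(p-\eta,p+2\eta,k)$-isolator for degree-$d$ sources over $\bin^n$ can be found in time $2^{O(2^n)}$.
\end{lemma}

\begin{proof}
For $S\subseteq\bin^n$, let $\Phi_S(\Xb)=\sum_{x\in S}\min(\Xb(x),2^{-k})$. This is at least the mass that $\Xb$ places on its light strings in $S$. Given a degree-$d$ source $\Xb$, apply Lemma~\ref{lem:restrict} with $\ell=2n$ and let $\Xb'=Q(\Ub^{2n})$. By the variance bound and Cauchy--Schwarz,
\[
\E_Q\sum_x|\Xb'(x)-\Xb(x)|\le\sum_x\sqrt{\Xb(x)/2^{2n}}\le 2^{-n/2}\le\eta .
\]
So some $Q$ satisfies $\Phi_S(\Xb)\le\Phi_S(\Xb')+\eta$ for all $S$. The indicator of $S$ is therefore the required isolator, provided that $S$ has density at least $p-\eta$ and that $\Phi_S(\Xb')\le p+\eta$ for every degree-$d$ source $\Xb'$ with $2n$ inputs.

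There are at most $2^{n2^{n/8}}$ such sources, since $\binom{2n}{\le d}\le(200e)^{n/100}\le2^{n/8}$. Put each string in $S$ independently with probability $p$. The weights $a_x=\min(\Xb'(x),2^{-k})$ satisfy $\sum_x a_x\le1$ and $\sum_x a_x^2\le2^{-k}$. By Hoeffding's inequality, the condition for any one source fails with probability at most $\exp(-2\eta^22^k)=\exp(-2\cdot2^{n/4})$, and so does the density condition. By a union bound, a suitable $S$ exists. Checking all $2^{2^n}$ sets against all these sources takes time $2^{O(2^n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $n=8\lfloor\frac18\log\log N\rfloor$, take $d,k,\eta$ as in Lemma~\ref{lem:iso}, and let $t=\lfloor d/\Delta\rfloor-1$. If $\delta$ is small enough, then $n$ is large, $4\le t\le n$, $(n+1)t\le N$, and $t=\Theta(\log\log N/\Delta)$. The search in Lemma~\ref{lem:iso} takes time $2^{O(2^n)}=\poly(N)$, which gives the third item.

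Writing $u$ for its fresh string, $\add$ computes the polynomial map
\[
\sum_{i=1}^t A_i\,b_i\prod_{j<i}(1-b_j)+u\prod_{j=1}^t(1-b_j)
\]
of degree $t+1$. It thus sends degree-$\Delta$ sources to sources of degree at most $(t+1)\Delta\le d$, and Theorem~\ref{thm:main} applies.

For $\iso$, use Lemma~\ref{lem:iso} with the power of $\frac12$ satisfying $\frac{\log t}{t}\le p<\frac{2\log t}{t}$. Since $t\le n$ and $\eta=2^{-n/8}$, every degree-$\Delta$ source $\Xb$ has
\[
1-\tv{\Xb-\Db}\le e^{-(p-\eta)t}+(t+1)2^{-n/2}+p+2\eta=O\left(\frac{\log t}{t}\right).
\]
This is the first item. For $\widetilde{\iso}$, use $p=\frac12$ and apply Theorem~\ref{thm:main} with a single block. The distance is at least $1-(\frac12+\eta)^2-2\cdot2^{-n/2}-(\frac12+2\eta)=\frac14-O(\eta)$, which is the second item.
\end{proof}

\subsection{An Exponential Lower Bound}

We now drop the requirement that the target have the form \eqref{eq:D}. No search is then needed.

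\begin{theorem}\label{thm:unit}
Let $d\ge1$, $m=2d+1$, $N\ge2^m$, and $t=\lfloor N/2^m\rfloor$. Let $\Vb$ be the concatenation of $t$ independent, uniformly random weight-one strings of length $2^m$, padded with zeros to length $N$. Then every degree-$d$ source $\Xb$ over $\bin^N$ satisfies
\[
\tv{\Xb-\Vb}\ge1-2\exp\left(-\frac{t}{2m}\right).
\]
\end{theorem}

The idea is that a low-degree map on few inputs can output only few strings of a given low weight. A source close to $\Vb$ would output many, even after its input is restricted.

\begin{proof}
Let $\ell=mt$. The distribution $\Vb$ is uniform over a set $S$ of $2^\ell$ strings, all of weight $t$. Take $Q\colon\F_2^\ell\to\F_2^N$ from Lemma~\ref{lem:restrict}, and let $I$ be the set of strings of $S$ in the image of $Q$.

For $x\in I$, the polynomial $q_x=\prod_{i:x_i=1}Q_i$ has degree at most $dt$. At a point that $Q$ maps to $x'\in I$, it equals $1$ exactly when $x'=x$, because $|x'|=|x|$. The polynomials $q_x$ are therefore linearly independent, and $|I|\le\binom{\ell}{\le dt}$ for every $Q$.

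Next, fix $x\in S$ and let $\mu=2^\ell\Xb(x)$. If $\mu>0$, then by Cauchy--Schwarz,
\[
\Pr[x\in I]=\Pr[Z_x>0]\ge\frac{(\E Z_x)^2}{\E Z_x^2}\ge\frac{\mu^2}{\mu+\mu^2}\ge\frac12\min(\mu,1).
\]
The resulting bound is trivial if $\mu=0$. Summing over $S$ and using \eqref{eq:overlap},
\[
1-\tv{\Xb-\Vb}=\sum_{x\in S}\min(\Xb(x),2^{-\ell})\le2\cdot2^{-\ell}\,\E|I|\le2\cdot2^{-\ell}\binom{\ell}{\le dt}.
\]
Finally, $dt=\ell/2-t/2$, so Hoeffding's inequality gives $2^{-\ell}\binom{\ell}{\le dt}\le\exp(-t^2/(2\ell))=\exp(-t/(2m))$.
\end{proof}

\section{Open Problems}\label{sec:open}

The main question of \cite{BKMO26}, to find an explicit hard distribution for $\mathsf{AC^0}[\oplus]$ circuits, is not answered here. The natural approach requires lower bounds against polylogarithmic degree, and a first step would be the following.

\begin{enumerate}
\item Find an explicit distribution over $\bin^N$ at distance $1-o(1)$ from all sources of degree $\log N$.
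\end{enumerate}

Unit vectors will not do. Polynomials of degree $d$ interpolate any function on the Hamming ball of radius $d$ in $\F_2^m$, so a degree-$d$ map can send the points of this ball to distinct unit vectors of length $N=2^m$. Its output is within distance $1-2^{-m}\binom{m}{\le d}$ of a random unit vector, and this is $o(1)$ for $d=\frac12\log N+\omega(\sqrt{\log N})$.

Example~\ref{ex:tight} shows that Theorem~\ref{thm:main} draws essentially everything it can from its hypothesis. This leaves the following form of Question 3 of \cite{BKMO26}.

\begin{enumerate}
\setcounter{enumi}{1}
\item Find a strengthening of isolators, achievable in all the models considered in \cite{BKMO26}, under which the distance from $\Db$ approaches $1$ exponentially fast in $t$.
\end{enumerate}

\end{document}
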